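\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{ass}{Assumption}
\newtheorem{asss}{Assumption}
\renewcommand{\theasss}{3\Alph{asss}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\As}{\mathcal A}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Ds}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\Id}{\mathbf{id}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Semigroups of Chaotic Flows without Contour Shifting]
{Operator Semigroups of Chaotic Flows\\ without Contour Shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transfer operators of a flow form a semigroup. A theorem of Butterley
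splits this semigroup into a finite rank part and an exponentially decaying
remainder, provided its Laplace transform is quasi-compact and satisfies a
Dolgopyat estimate. We give a short proof in which the Laplace transform is
never continued beyond the right half-plane. It uses one spectral projector,
Fourier inversion on one vertical line, and the exponential series. The
companion theorem on rapid mixing follows from the same lemmas. We also
correct two assertions about the resonances in the original statement, and
show by an example that the correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rates of mixing for chaotic flows are usually obtained through the Laplace
transform, following Pollicott~\cite{Po} and Dolgopyat~\cite{D,D2}.
Liverani~\cite{Li} applied this idea directly to the semigroup $T_t$ of
transfer operators, whose Laplace transform $R(z)$ is the resolvent of the
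generator. Butterley~\cite{Bu} turned the passage from $R(z)$ back to $T_t$
into an abstract theorem, which gives a spectral decomposition of $T_t$ and
does not require strong continuity. That theorem is the last step in the
proof of exponential mixing for Sinai billiard flows~\cite{BDL} (see~\cite{DL}
for a recent survey of that subject).

The proofs in~\cite{Li,Bu} continue $R(z)$ meromorphically across the imaginary
axis, estimate the continuation, and shift the contour in the inverse Laplace
transform. The purpose of this note is to show that these steps can be
omitted. The hypotheses are statements about powers of $R(z)$ in the right
half-plane, and such powers control the semigroup directly. Indeed, Fourier
inversion gives
\[
 \frac{t^n}{n!}\,e^{-\alpha t}\norm{T_t\nu}
 \le \frac1{2\pi}\int_{\bR}\norm{R(\alpha+ib)^{n+1}\nu}\,db .
\]
If the right-hand side is $O((\alpha+\kappa)^{-n})$ and $0<\ell<\kappa$, then
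multiplying by $(\alpha+\ell)^n$ and summing over $n$ shows that
$e^{\ell t}\norm{T_t\nu}$ is bounded.

Two further simplifications complete the argument. First, all the resonances
are removed at once by a spectral projector of the single operator $R(a)$,
with $a$ real and large. In an adapted norm the low frequencies are then
handled by the triangle inequality, and the finite rank part is the Jordan
form of a matrix. Second, the oscillatory integral estimate
of~\cite[Lemma~4.5]{Bu} is replaced by the identity $zR(z)=\Id+ZR(z)$, where $Z$
is the generator. As a result we need no meromorphic continuation,
Laplace--Stieltjes inversion theorem, principal value integral, contour shift
or Laurent expansion. We use no result of~\cite{Bu}, only the three textbook
facts listed in Section~\ref{sec:results}.

Several ingredients are borrowed. The division of powers into blocks in
Lemma~\ref{lem:high} is that of~\cite[proof of Theorem~2.4]{Li} and
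\cite[Lemma~4.4]{Bu}, and large discs are used to exhaust a half-plane
in~\cite[Corollary~2.11]{Li}. The adapted norm is the one from the proof of the
Feller--Miyadera--Phillips theorem~\cite[Theorem~II.3.8]{EN}. Inverting a fixed
power of the resolvent is a standard device in stability theory, see
\cite[Theorem~V.1.11]{EN} and~\cite{BEPS}. In particular, once the resonances are
removed, our treatment of rapid mixing is an elementary version of known
polynomial stability arguments~\cite{BEPS}. Combining a sequence of polynomial
bounds into an exponential one is also a familiar idea, see for
example~\cite[\S2.2]{HS}. Our contribution is to combine these ingredients so
that they give Butterley's decomposition with no loss in the rate or in the
regularity.

As printed, \cite[Theorem~1]{Bu} is slightly too strong. Under its hypotheses
the resonances may accumulate at the edge of the strip, and their imaginary
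parts may exceed the stated bound. Theorem~\ref{thm:main} gives the printed
conclusion for every semigroup for which that conclusion is true, and gives
the decomposition and the decay estimate on every narrower strip in all cases
(Remarks~\ref{rem:compare} and~\ref{rem:example}).

Section~\ref{sec:results} contains the statements and Section~\ref{sec:apps}
comments on their use. The exponential case is proved in
Section~\ref{sec:exp} and the rapid case in Section~\ref{sec:rapid}.

\section{Results}\label{sec:results}

The setting is that of~\cite{Bu}. We are given complex Banach spaces
$\Bs\subset\As$ with $\norm{\cdot}_\As\le\norm{\cdot}_\Bs$, and operators $T_t$,
$t\ge0$, on $\Bs$ such that
\[
 T_0=\Id,\qquad T_sT_t=T_{s+t},\qquad \norm{T_t}_\Bs\le C_1 .
\]
Each orbit $t\mapsto T_t\mu\in\Bs$ is assumed to be Bochner measurable, but not
necessarily continuous. For $\Re(z)>0$ set
\[
 R(z)\mu:=\int_0^\infty e^{-zt}T_t\mu\,dt .
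\]

\begin{ass}[Weak-Lipschitz]\label{ass:lip}
For some $C_2>0$ we have $\norm{T_t\mu-\mu}_\As\le C_2t\norm{\mu}_\Bs$ whenever
$t\ge0$ and $\mu\in\Bs$.
\end{ass}

\begin{ass}\label{ass:ess}
For some $\lambda>0$ and every $z$ with $\Re(z)>0$, the operator $R(z)$ on $\Bs$
has essential spectral radius at most $(\Re(z)+\lambda)^{-1}$.
\end{ass}

\noindent
High frequencies are controlled by one of the next two
conditions.\footnote{In Assumption~\ref{ass:exp} we take $\beta>1$ so that
$\tilde n\ge1$. Increasing $\beta$ only weakens the assumption.
In~\cite{Bu} the bound of Assumption~\ref{ass:rapid} is also required for a
holomorphic extension of $R(z)$ to the left of the imaginary axis. We do not
need that extension.}

\begin{asss}[Exponential]\label{ass:exp}
There are $\alpha,C_3>0$, $\beta>1$ and $0<\gamma<1/\ln(1+\lambda/\alpha)$ such
that, whenever $b\in\bR$ and $\abs b\ge\beta$,
\[
 \norm{R(\alpha+ib)^{\tilde n}}_\Bs\le C_3(\alpha+\lambda)^{-\tilde n},
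 \qquad \tilde n:=\lceil\gamma\ln\abs b\rceil .
\]
\end{asss}

\begin{asss}[Rapid]\label{ass:rapid}
There are $\beta,C_4,s>0$ such that $\norm{R(z)}_\Bs\le C_4\abs{\Im(z)}^s$
whenever $\Re(z)>0$ and $\abs{\Im(z)}\ge\beta$.
\end{asss}

Let $\Ds$ be the set of $\mu\in\Bs$ such that $\norm{T_t\mu-\mu}_\Bs\to0$ as
$t\to0$. It is a closed invariant subspace on which the semigroup is strongly
continuous, and we write $Z$ for the generator on $\Ds$.\footnote{In~\cite{Bu}
the space $\Ds$ is defined as the closure of the set of integrals
$\int_0^hT_t\mu\,dt$. The definitions agree: these integrals lie in our $\Ds$,
and $h^{-1}\int_0^hT_t\mu\,dt\to\mu$ as $h\to0$ for every $\mu$ in our $\Ds$.}
Since $T_hR(z)\mu=e^{zh}\int_h^\infty e^{-zt}T_t\mu\,dt$, we have
$R(z)\Bs\subset\Ds$. A bounded operator which commutes with every $T_t$
preserves $\Ds$ and $\Dom(Z)$, and commutes with $Z$ and with every $R(z)$.

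We will use the following standard facts.
\begin{enumerate}
\item[(F1)] \cite[Theorem~II.1.10, Corollary~II.1.11]{EN}
For $\Re(z)>0$ the restriction of $R(z)$ to $\Ds$ is $(z-Z)^{-1}$. For
$\eta\in\Ds$ and $n\ge0$,
\[
 R(z)^{n+1}\eta=\int_0^\infty\frac{t^n}{n!}e^{-zt}T_t\eta\,dt,
 \qquad
 \norm{R(z)^n\eta}_\Bs\le \frac{C_1}{\Re(z)^{n}}\norm\eta_\Bs .
\]
\item[(F2)] (Riesz decomposition, \cite[\S III.6]{Ka}, \cite[\S IV.1]{EN}.)
Let $L$ be a bounded operator with essential spectral radius less than $r$.
There is a finite rank projector $\Pi$, commuting with every bounded operator
that commutes with $L$, such that the eigenvalues of $L$ on the range of $\Pi$
have modulus at least $r$ and the spectral radius of $L$ on $\ker\Pi$ is less
than $r$.
\item[(F3)] (Fourier inversion.) If $f:\bR\to\bC$ is continuous and integrable
and $\hat f(b)=\int e^{-ibt}f(t)\,dt$, then
$\sup\abs f\le\frac1{2\pi}\int\abs{\hat f(b)}\,db$.
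\end{enumerate}

For $\sigma>0$ let $\Sigma_\sigma$ be the set of eigenvalues of $Z$ with real
part greater than $-\sigma$. Since the semigroup is bounded, no eigenvalue has
positive real part. Under Assumption~\ref{ass:exp}, for $\sigma\in(0,\lambda)$,
let $\beta_\sigma$ be the least number in $[\beta,\infty)$ such that
\begin{equation}\label{eq:beta}
 \Big(\frac{\alpha+\lambda}{\alpha+\sigma}\Big)^{\gamma\ln\beta_\sigma}\ge C_3 .
\end{equation}
In particular $\beta_\sigma=\beta$ if $C_3\le1$. The main theorem reads as
follows.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{ass:lip}, \ref{ass:ess} and~\ref{ass:exp} hold.
\begin{enumerate}
\item[(a)] For every $\sigma\in(0,\lambda)$ the set $\Sigma_\sigma$ is finite, and
\[
 \Sigma_\sigma\subset\{z\in\bC:-\sigma<\Re(z)\le0,\ \abs{\Im(z)}\le\beta_\sigma\}.
\]
\item[(b)] Let $\sigma\in(0,\lambda]$ be such that
$\Sigma_\sigma=\{z_j\}_{j=1}^N$ is finite. Then there are finite rank projectors
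$\Pi_j$, nilpotents $\cN_j$ and operators $P_t$, all bounded on $\Bs$, such that
for all $t\ge0$
\begin{gather}
 \Pi_jP_t=P_t\Pi_j=0,\quad \Pi_j\Pi_k=\delta_{jk}\Pi_j,\quad
 \Pi_j\cN_j=\cN_j\Pi_j=\cN_j, \label{eq:relations}\\
 T_t=P_t+\sum_{j=1}^Ne^{tz_j}e^{t\cN_j}\Pi_j . \label{eq:decomp}
\end{gather}
For each $\ell<\sigma$ there is $C_\ell>0$ such that
\begin{equation}\label{eq:decay}
 \norm{P_t\mu}_\As\le C_\ell\,e^{-\ell t}\norm{Z\mu}_\Bs
 \qquad\text{for all $\mu\in\Dom(Z)$, $t\ge0$}.
\end{equation}
\end{enumerate}
\end{thm}

\noindent
The proof is given in Section~\ref{sec:exp}. The next two remarks compare the
statement with the original one and are not used in the proof.

\begin{rem}\label{rem:compare}
In~\cite[Theorem~1]{Bu} it is asserted that
\eqref{eq:relations}--\eqref{eq:decay} hold for all $\ell<\lambda$ with a single
finite set $\{z_j\}\subset\{-\lambda<\Re(z)\le0,\ \abs{\Im(z)}\le\beta\}$.
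\emph{This is true if and only if $\Sigma_\lambda$ is finite and contained in
$\{\abs{\Im(z)}\le\beta\}$.} Sufficiency is part~(b) with $\sigma=\lambda$.

For necessity, suppose that the assertion holds, and let $Zv=\zeta v$ with
$v\ne0$ and $\Re(\zeta)>-\lambda$. By \eqref{eq:relations} and \eqref{eq:decomp},
\[
 P_tv=e^{t\zeta}\Big(v-\sum_j\Pi_jv\Big),
 \qquad e^{t\zeta}\Pi_jv=e^{tz_j}e^{t\cN_j}\Pi_jv .
\]
The first identity and \eqref{eq:decay} force $v=\sum_j\Pi_jv$, so
$\Pi_jv\ne0$ for some $j$. The second then shows that $\zeta-z_j$ is an
eigenvalue of the nilpotent $\cN_j$. Hence $\Sigma_\lambda\subset\{z_j\}$.
\end{rem}

\begin{rem}\label{rem:example}
Neither condition on $\Sigma_\lambda$ follows from the assumptions. Let
$\As=\Bs$ be the space of square-summable sequences and let $T_t=e^{tZ}$, where
\[
 Z=\operatorname{diag}\big(3i,-\tfrac12,-\tfrac23,-\tfrac34,\dots\big).
\]
Then $\norm{T_t}\le1$ and $\norm{T_t-\Id}\le3t$. Since $Z+\Id$ is compact,
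Assumption~\ref{ass:ess} holds with $\lambda=1$. Assumption~\ref{ass:exp} holds
with $\alpha=\gamma=1$, $\beta=2$ and $C_3=4$. Indeed $\norm{R(1+ib)}\le\frac12$
for $\abs b\ge5$, while $\norm{R(1+ib)}\le1$ and $\tilde n\le2$ for
$2\le\abs b\le5$. However, $\Sigma_\lambda$ is infinite and contains $3i$.
\end{rem}

For the rapid mixing case write
$\norm\mu_{Z^q}:=\sum_{k=0}^q\norm{Z^k\mu}_\Bs$. The next statement contains
\cite[Theorem~2]{Bu}. It does not need Assumption~\ref{ass:lip}, and the estimate
is in the strong norm.

\begin{thm}\label{thm:rapid}
Let Assumptions~\ref{ass:ess} and~\ref{ass:rapid} hold. Then $T_t$ has a
decomposition as in \eqref{eq:relations} and \eqref{eq:decomp}, for a finite set
\[
 \{z_j\}_{j=1}^N\subset\{z\in\bC:-\lambda<\Re(z)\le0,\ \abs{\Im(z)}\le\beta\}.
\]
For each integer $p\ge1$ there is $C_p>0$ such that, with
$q=(p+1)(\lceil s\rceil+1)$,
\[
 \norm{P_t\mu}_\Bs\le C_p\,t^{-p}\norm\mu_{Z^q}
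 \qquad\text{for all $\mu\in\Dom(Z^q)$, $t>0$}.
\]
\end{thm}

\noindent
The proof is given in Section~\ref{sec:rapid}.

\section{Applications}\label{sec:apps}

Our hypotheses are no stronger than those of~\cite{Bu}, so the theorems apply
wherever those have been checked. We refer to~\cite[\S3]{Bu} for a discussion of
contact Anosov and Axiom~A flows, and to~\cite{BDL} for finite horizon Sinai
billiard flows. In such applications a correlation function has the form
$\varphi(T_t\mu)$ with $\varphi\in\As^*$. For $\mu\in\Dom(Z)$,
Theorem~\ref{thm:main} writes it as a finite sum of polynomials times
exponentials, with an error $O(e^{-\ell t})$.

The correction does not affect the attainable rates. Every $\ell<\lambda$ is
reached by taking $\sigma\in(\ell,\lambda)$, and only the number of terms depends
on this choice. The same dependence is already allowed
in~\cite[Theorem~1.2]{BDL}. If $0$ is the only eigenvalue on the imaginary axis,
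part~(a) gives $\Sigma_\sigma=\{0\}$ for small $\sigma$. This is the case needed
for exponential mixing.

\section{The Exponentially Mixing Case}\label{sec:exp}

The first two lemmas serve for both theorems. We begin by removing the
eigenvalues in a disc.

\begin{lem}\label{lem:split}
Let Assumption~\ref{ass:ess} hold. Let $a>0$, $0<\rho<a+\lambda$ and
$\Delta:=\{z\in\bC:\abs{z-a}\le\rho\}$. The generalised eigenvectors of $Z$ with
eigenvalue in $\Delta$ span a finite dimensional space $E$, and there is exactly
one bounded projector $\Pi$ of $\Bs$ onto $E$ which commutes with every $T_t$.
Moreover there are $\rho'>\rho$ and a norm $\norm\cdot_*$ on $\ker\Pi$, equivalent
to $\norm\cdot_\Bs$, such that
\begin{equation}\label{eq:lower}
 \norm{(z-Z)\nu}_*\ge(\rho'-\abs{z-a})\norm\nu_*
 \qquad\text{for all $z\in\bC$, $\nu\in\Dom(Z)\cap\ker\Pi$}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi$ be given by (F2) for $L=R(a)$ and $r=1/\rho$. It commutes with $T_t$
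because $R(a)$ does. Choose $\rho'>\rho$ such that the spectral radius of $R(a)$
on $\ker\Pi$ is less than $1/\rho'$. Then
\[
 \norm\nu_*:=\sup_{n\ge0}\,(\rho')^n\norm{R(a)^n\nu}_\Bs
\]
is an equivalent norm on $\ker\Pi$, and $\rho'\norm{R(a)\nu}_*\le\norm\nu_*$.
For $\nu\in\Dom(Z)\cap\ker\Pi$ we have $\nu=R(a)(a-Z)\nu$, so
\[
 \rho'\norm\nu_*\le\norm{(a-Z)\nu}_*\le\norm{(z-Z)\nu}_*+\abs{z-a}\,\norm\nu_* .
\]
This is \eqref{eq:lower}.

The space $\Pi\Bs=R(a)\Pi\Bs$ is finite dimensional, invariant and contained in
$\Ds$. The semigroup therefore acts on it as a matrix exponential, and
$\Pi\Bs\subset\Dom(Z)$. The eigenvalues of $R(a)=(a-Z)^{-1}$ on this space have
modulus at least $1/\rho$, so those of $Z$ lie in $\Delta$. Thus
$\Pi\Bs\subset E$. Conversely, if $(z-Z)^kv=0$ with $z\in\Delta$, then
$(z-Z)^k(v-\Pi v)=0$, and \eqref{eq:lower} gives $v=\Pi v$. Thus $\Pi\Bs=E$.

Finally, a bounded projector $\Pi'$ onto $E$ which commutes with the semigroup
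commutes with $R(a)$, and hence with $\Pi$. So $\Pi'=\Pi\Pi'=\Pi'\Pi=\Pi$.
\end{proof}

Let $z_1,\dots,z_N$ be the eigenvalues in $\Delta$. The Jordan decomposition of
$Z|_E$, extended by zero on $\ker\Pi$, has the form $\Pi=\sum_j\Pi_j$,
$Z\Pi=\sum_j(z_j\Pi_j+\cN_j)$. Since $T_t=e^{tZ}$ on $E$, both
\eqref{eq:relations} and \eqref{eq:decomp} hold with
\begin{equation}\label{eq:Pt}
 P_t:=T_t(\Id-\Pi).
\end{equation}
The next lemma is our only means of passing from $R(z)$ to $T_t$.

\begin{lem}\label{lem:fourier}
Let $\norm\cdot$ be either $\norm\cdot_\As$ or $\norm\cdot_\Bs$. For all
$\nu\in\Ds$, $x>0$, $n\ge1$ and $t\ge0$,
\[
 \frac{t^n}{n!}\,e^{-xt}\norm{T_t\nu}
 \le\frac1{2\pi}\int_\bR\norm{R(x+ib)^{n+1}\nu}\,db .
\]
\end{lem}

\begin{proof}
Let $\varphi$ be a linear functional on $\Bs$ with
$\abs{\varphi(\cdot)}\le\norm\cdot$. Put
$f(t)=\frac{t^n}{n!}e^{-xt}\varphi(T_t\nu)$ for $t\ge0$, and $f(t)=0$ for $t<0$.
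This function is integrable, and it is continuous because $\nu\in\Ds$ and
$n\ge1$. By (F1), $\hat f(b)=\varphi(R(x+ib)^{n+1}\nu)$. Apply (F3) and take the
supremum over $\varphi$.
\end{proof}

For the rest of this section Assumptions~\ref{ass:lip}, \ref{ass:ess}
and~\ref{ass:exp} are in force. The last of these concerns one power of $R(z)$,
but it gives a bound on all of them.

\begin{lem}\label{lem:high}
Let $\kappa\in(0,\lambda)$ and $\gamma_0:=\gamma\ln(1+\kappa/\alpha)\in(0,1)$.
For all $\abs b\ge\beta_\kappa$, $n\ge0$ and $\eta\in\Ds$,
\[
 \norm{R(\alpha+ib)^n\eta}_\Bs
 \le C_1\abs b^{\gamma_0}(\alpha+\kappa)^{-n}\norm\eta_\Bs .
\]
\end{lem}

\begin{proof}
Let $S:=(\alpha+\kappa)R(\alpha+ib)$. Assumption~\ref{ass:exp} and
\eqref{eq:beta} give $\norm{S^{\tilde n}}_\Bs\le1$. Write $n=k\tilde n+m$ with
$0\le m\le\tilde n-1<\gamma\ln\abs b$. By (F1),
\[
 \norm{S^n\eta}_\Bs\le\norm{S^m\eta}_\Bs
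 \le C_1(1+\kappa/\alpha)^m\norm\eta_\Bs
 \le C_1\abs b^{\gamma_0}\norm\eta_\Bs . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the decomposition]
Let $0<\kappa<\kappa'<\lambda$. If $Zv=\zeta v$ with $v\ne0$, then
$R(\alpha+i\Im(\zeta))v=(\alpha-\Re(\zeta))^{-1}v$. When
$\abs{\Im(\zeta)}\ge\beta_\kappa$, letting $n\to\infty$ in Lemma~\ref{lem:high}
gives $\Re(\zeta)\le-\kappa$. Hence $\Sigma_\kappa$ lies in the rectangle
\[
 K:=\{z\in\bC:-\kappa\le\Re(z)\le\alpha,\ \abs{\Im(z)}\le\beta_\kappa\}.
\]
As $a\to\infty$ we have $a-\abs{z-a}\to\Re(z)$ uniformly on $K$. We may therefore
fix $a>0$ such that, with $\rho:=a+\kappa'$,
\begin{equation}\label{eq:disc}
 \rho-\abs{z-a}\ge\Re(z)+\kappa\qquad\text{for all $z\in K$}.
\end{equation}
The corresponding disc satisfies
\[
 \Sigma_\kappa\subset K\subset\Delta\subset\{z\in\bC:\Re(z)\ge-\kappa'\}.
\]
By Lemma~\ref{lem:split} the set $\Sigma_\kappa$ is finite. Since $\kappa$ was
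arbitrary, this proves~(a).

Now let $\sigma$ be as in~(b). Take $\kappa<\kappa'<\sigma$, with $\kappa$ so close
to $\sigma$ that $\Sigma_\kappa=\Sigma_\sigma$. The set of eigenvalues in $\Delta$
is then exactly $\Sigma_\sigma$, and \eqref{eq:Pt} gives the required
decomposition. By the uniqueness in Lemma~\ref{lem:split}, it does not depend on
the choice of $\kappa$, $\kappa'$ and $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the estimate]
We may assume that $\ell>0$ and that $\kappa$ was chosen greater than $\ell$. Let
$\mu\in\Dom(Z)$ and $\nu:=\mu-\Pi\mu$, so that $P_t\mu=T_t\nu$. Below, $C$ denotes
constants independent of $\mu$, $\eta$, $b$, $n$ and $t$. Taking $z=0$ in
\eqref{eq:lower} and \eqref{eq:disc} gives $\kappa\norm\nu_*\le\norm{Z\nu}_*$.
Since $Z\nu=(\Id-\Pi)Z\mu$, it follows that
\begin{equation}\label{eq:nu}
 \norm\nu_\Bs+\norm{Z\nu}_\Bs\le C\norm{Z\mu}_\Bs .
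\end{equation}

From now on $z=\alpha+ib$ and $\eta\in\Ds\cap\ker\Pi$. Note that
$R(z)\eta\in\Dom(Z)\cap\ker\Pi$. If $\abs b\le\beta_\kappa$, then \eqref{eq:lower}
and \eqref{eq:disc} give
$\norm{R(z)\eta}_*\le(\alpha+\kappa)^{-1}\norm\eta_*$. Iterating this, and using
Lemma~\ref{lem:high} when $\abs b\ge\beta_\kappa$, we obtain
\begin{equation}\label{eq:powers}
 \norm{R(z)^n\eta}_\Bs\le C\abs z^{\gamma_0}(\alpha+\kappa)^{-n}\norm\eta_\Bs
 \qquad\text{for all $b\in\bR$, $n\ge0$}.
\end{equation}

We gain one factor $\abs z^{-1}$ from the weak norm and another from the
regularity of $\nu$. Dividing by $t$ in Assumption~\ref{ass:lip} and letting
$t\to0$ shows that $\norm{Zv}_\As\le C_2\norm v_\Bs$ for $v\in\Dom(Z)$. Hence, by
(F1) and \eqref{eq:nu},
\begin{align}
 \abs z\,\norm{R(z)\eta}_\As&=\norm{\eta+ZR(z)\eta}_\As\le C\norm\eta_\Bs,
 \label{eq:left}\\
 \abs z\,\norm{R(z)\nu}_\Bs&=\norm{\nu+R(z)Z\nu}_\Bs\le C\norm{Z\mu}_\Bs .
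 \label{eq:right}
\end{align}
For $n\ge1$ write $R(z)^{n+1}=R(z)\,R(z)^{n-1}R(z)$, and apply \eqref{eq:left},
\eqref{eq:powers} and \eqref{eq:right} to the three factors. This gives
\[
 \norm{R(z)^{n+1}\nu}_\As
 \le C\abs z^{\gamma_0-2}(\alpha+\kappa)^{-n}\norm{Z\mu}_\Bs .
\]
Since $\gamma_0<1$ the right-hand side is integrable in $b$, and
Lemma~\ref{lem:fourier} yields
\[
 \frac{t^n}{n!}\,e^{-\alpha t}\norm{T_t\nu}_\As
 \le C(\alpha+\kappa)^{-n}\norm{Z\mu}_\Bs .
\]
This also holds for $n=0$, by \eqref{eq:nu} and the boundedness of the semigroup.
Multiplying by $(\alpha+\ell)^n$ and summing over $n\ge0$, we conclude that
\[
 e^{\ell t}\norm{T_t\nu}_\As
 \le C\,\frac{\alpha+\kappa}{\kappa-\ell}\,\norm{Z\mu}_\Bs . \qedhere
\]
\end{proof}

\section{The Rapid Mixing Case}\label{sec:rapid}

In this section Assumptions~\ref{ass:ess} and~\ref{ass:rapid} are in force. We
use Lemma~\ref{lem:fourier} with a single value of $n$ and let $x$ tend to zero.

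\begin{proof}[Proof of Theorem~\ref{thm:rapid}: the decomposition]
Fix $a>0$ so large that $\rho:=\sqrt{a^2+\beta^2}<a+\lambda$. Apply
Lemma~\ref{lem:split} and define $P_t$ by \eqref{eq:Pt}. The eigenvalues $z_j$
satisfy $\Re(z_j)\le0$ and $\abs{z_j-a}\le\rho$. Hence $\abs{\Im(z_j)}\le\beta$
and $\Re(z_j)\ge a-\rho>-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rapid}: the estimate]
Let $m:=\lceil s\rceil+1$ and $z=x+ib$ with $0<x\le a$. We claim that, with $C$
independent of $z$,
\begin{equation}\label{eq:rapid}
 \norm{R(z)\eta}_\Bs\le C(1+\abs b)^{-1}\norm\eta_{Z^m}
 \qquad\text{for all $\eta\in\Dom(Z^m)\cap\ker\Pi$}.
\end{equation}
If $\abs b\le\beta$ then $z\in\Delta$, and \eqref{eq:lower} gives
$\norm{R(z)\eta}_*\le(\rho'-\rho)^{-1}\norm\eta_*$. If $\abs b\ge\beta$ we iterate
the identity $zR(z)\eta=\eta+R(z)Z\eta$, as in~\cite[Lemma~5.1]{Bu}, to get
\[
 R(z)\eta=\sum_{k=0}^{m-1}z^{-k-1}Z^k\eta+z^{-m}R(z)Z^m\eta .
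\]
The claim now follows from Assumption~\ref{ass:rapid}, because $s-m\le-1$.

Since $R(z)$ commutes with $Z$, applying \eqref{eq:rapid} to
$\eta,Z\eta,\dots,Z^k\eta$ gives
\[
 \norm{R(z)\eta}_{Z^k}\le(k+1)\,C(1+\abs b)^{-1}\norm\eta_{Z^{k+m}}
\]
for $\eta\in\Dom(Z^{k+m})\cap\ker\Pi$. Let $\mu\in\Dom(Z^q)$, where $q=(p+1)m$, and
let $\nu:=\mu-\Pi\mu$. Using the last inequality for $k=0,m,\dots,pm$, we find
\[
 \norm{R(z)^{p+1}\nu}_\Bs\le C'(1+\abs b)^{-p-1}\norm\mu_{Z^q},
\]
with $C'$ independent of $z$ and $\mu$. Lemma~\ref{lem:fourier} with $n=p$ gives
$t^pe^{-xt}\norm{P_t\mu}_\Bs\le C_p\norm\mu_{Z^q}$, with $C_p$ independent of $x$.
Letting $x\to0$ finishes the proof.
\end{proof}

\end{document}
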